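\documentclass[]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hK}{\hat{K}}
\newcommand{\hw}{\hat{\omega}}
\newcommand{\e}{\mathbf{e}}
\title{Strong functoriality of the multiplicative eigenvalue polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The multiplicative polytope of a compact simply connected group records which products of conjugacy classes contain the identity. A homomorphism $K\to\hK$ is strongly functorial if the polytopes of $K$ are the preimages of those of $\hK$. The additive version of this property was studied by Belkale--Kumar, Braley, Lee and Schuster. We classify all strongly functorial homomorphisms into a simple group. Apart from isomorphisms, they are the diagonal embeddings $\SU(m)\to\SU(km)$, one embedding $\SU(3)\to\mathrm{E}_6$, and an explicit list of embeddings of $\SU(2)$. Some of the latter fold the alcove.
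\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact simply connected Lie group, and write $C(g)$ for the conjugacy class of $g\in K$. The multiplicative eigenvalue problem asks for which $g_1,\ldots,g_n$ we have
\[
1\in C(g_1)\cdots C(g_n).
\]
We then call the tuple \emph{solvable}. Conjugacy classes are parametrized by the fundamental alcove $\A$, and the solvable tuples form a convex polytope $\Delta_n(K)\subseteq\A^n$ \cite{MW}. Inequalities for it were found by Agnihotri--Woodward and Belkale for $\SU(m)$ \cite{AW,B01}, and by Teleman--Woodward in general \cite{TW}. They were later reduced to an irredundant list \cite{BK16,R13}. The tangent cone of $\Delta_n(K)$ at the origin is the additive eigencone.

A homomorphism $\phi:K\to\hK$ takes solvable tuples to solvable tuples. We call $\phi$ \emph{strongly functorial} if the converse holds: for every $n\geq1$, a tuple in $K$ is solvable whenever its image is solvable in $\hK$. The problem for $K$ is then a special case of the problem for $\hK$.

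The additive analogue of this property is common. It holds for the fixed subgroups of diagram automorphisms, by the work of Belkale--Kumar, Braley and Lee \cite{BK10,Br,Lee}. Schuster \cite{Sch} proved it for further subgroups, such as $\Sp(r-1)\subseteq\Sp(r)$ and $\mathrm{G}_2\subseteq\mathrm{F}_4$, and proposed a conjecture for maps that fold the dominant chamber. In this article we settle the multiplicative question for all homomorphisms, folded or not. Our main theorem is the following.

\begin{thm}\label{MainThm}
Let $K\neq1$ and $\hK$ be compact and simply connected, with $\hK$ simple. A homomorphism $\phi:K\to\hK$ is strongly functorial if and only if, up to automorphisms, it is one of the following.
\begin{enumerate}
\item An isomorphism.
\item The diagonal embedding $\SU(m)\to\SU(km)$, for $m,k\geq2$.
\item The embedding $\SU(3)\to\mathrm{E}_6$ that sends the fundamental coweights to $x_1$ and $x_6$.
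\item The embedding $\SU(2)\to\Sp(k)$ or $\SU(2)\to\Spin(4k)$, $k\geq2$, for which the standard representation is a sum of copies of $\mathbb{C}^2$.
\item An embedding $\SU(2)\to\Spin(N)$, $N\geq5$, for which the vector representation is the sum of an odd number of copies of the adjoint representation and a trivial representation, possibly zero.
\item The embedding $\SU(2)\to\mathrm{E}_7$ that sends the positive coroot to $2x_7$ or to $2x_2$. These correspond to the nilpotent orbits $(3\mathrm{A}_1)''$ and $\mathrm{A}_2+3\mathrm{A}_1$.
\end{enumerate}
\end{thm}

Here $x_j$ denotes the $j$th fundamental coweight.

\begin{rmk}
The induced map of alcoves is not linear in case (5) with three or more copies, nor for $2x_2$ in case (6). It is linear in all other cases.
\end{rmk}

When the map is linear, the polytope of the smaller group appears as a face of the larger one.

\begin{cor}\label{FaceCor}
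For every $n$ we have the following.
\begin{enumerate}
\item The part of $\Delta_n(\SU(km))$ in which only $x_k,x_{2k},\ldots,x_{(m-1)k}$ occur is identified with $\Delta_n(\SU(m))$ by $x_{jk}\mapsto x_j$.
\item The part of $\Delta_n(\mathrm{E}_6)$ in which only $x_1$ and $x_6$ occur is identified with $\Delta_n(\SU(3))$ by $x_1\mapsto x_1$, $x_6\mapsto x_2$.
\end{enumerate}
\end{cor}

In the other direction, most of the known additive examples have no multiplicative counterpart.

\begin{cor}\label{FailCor}
If $K$ has rank at least two and is not $\SU(m)$, then no proper embedding of $K$ in a simple simply connected group is strongly functorial. This applies to $\Sp(r)\subseteq\SU(2r)$ and $\Spin(2r+1)\subseteq\Spin(2r+2)$ for $r\geq2$, and to $\mathrm{F}_4\subseteq\mathrm{E}_6$, $\mathrm{G}_2\subseteq\Spin(8)$ and $\mathrm{G}_2\subseteq\mathrm{F}_4$.
\end{cor}

\subsection{Methods}

The first step turns strong functoriality into a condition on roots. Products of many small conjugacy classes measure the dominance order. A strongly functorial map must therefore allow us to recover every fundamental weight of $K$ from the fundamental weights of $\hK$. We show that once the image of the alcove crosses an affine wall of $\hK$, at most one linear form can still be recovered. In rank at least two no wall can be crossed, and it follows that the Lie algebra of $\hK$ is graded by the root system of $K$. In rank one a single linear form is enough, and this accounts for the folded examples.

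For simply-laced gradings we prove strong functoriality by transferring a transverse family of rational curves from a flag variety of $K$ to one of $\hK$. For the other gradings we find an element $s\in K$ for which $C(s)C(s^{-1})$ contains only a curve of conjugacy classes, while the same product in $\hK$ is too large.

\subsection{Related work and scope}

Comparing Schubert problems for a group and a subgroup is the method of \cite{BK10,Br,Sch}. Our positive result in higher rank applies this idea to rational curves. Case (2) of Theorem \ref{MainThm} can also be deduced from Belkale's quantum Horn theorem \cite{B08}. For the classification of root-graded Lie algebras we rely on \cite{BM,BZ}.

We treat only simply connected groups, the usual setting for $\Delta_n(K)$. In particular the subgroup $\SO(2r+1)\subseteq\SU(2r+1)$, with its own conjugacy classes, is not covered. The results concern real polytopes, and we prove nothing about the integral saturation problem.

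\subsection{Outline}
\begin{itemize}
\item Section \ref{PolySec}: we recall the description of $\Delta_n(K)$ and derive two consequences of strong functoriality.
\item Section \ref{RootSec}: we show that in rank at least two a strongly functorial map gives a root grading.
\item Section \ref{GradedSec}: we decide which root gradings are strongly functorial.
\item Section \ref{RankOneSec}: we treat $\SU(2)$ and prove the results stated above.
\end{itemize}

\subsection{Notation}

Let $G$ be the complexification of $K$, with Lie algebra $\g$. Fix a maximal torus $T\subseteq K$ and a Borel subgroup $B\supseteq T$. Let $\h$ be the real span of the coroots, and put $\e(x)=\exp(2\pi ix)$ for $x\in\h$. We write $R$ for the root system, $W$ for the Weyl group, and $\alpha_j$, $\omega_j$, $x_j$ for the simple roots, fundamental weights and fundamental coweights, numbered as in Bourbaki. For simple $K$ we denote the highest root by $\theta$, and normalize the invariant form by $(\theta,\theta)=2$.

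The alcove $\A$ consists of the dominant $x$ with $\alpha(x)\leq1$ for all $\alpha\in R$. Each $g\in K$ is conjugate to $\e(a(g))$ for a unique $a(g)\in\A$. We write $x\prec y$ if $x\in\conv(Wy)$. For dominant $x$ and $y$ this means that $\omega_j(x)\leq\omega_j(y)$ for all $j$.

A hat denotes the corresponding object for $\hK$. We always choose $\hat T\supseteq\phi(T)$, and write $\phi$ also for the map $\h\to\hat\h$. The \emph{weights of $\hg$} are its weights under $T$, and $\hg_\chi$ is the weight space of $\chi$. The group $\Sp(r)$ has rank $r$.

\section{The multiplicative polytope and the dominance order}\label{PolySec}

\subsection{The theorem of Teleman and Woodward}

Let $K$ be simple, and fix distinct points $z_1,\ldots,z_n\in\mathbb{P}^1$. A dominant rational $\xi\in\h$ determines a parabolic subgroup $P_\xi\supseteq B$. The rational weight $(\xi,\cdot)$ gives an ample $\mathbb{Q}$-line bundle $L_\xi$ on $G/P_\xi$. Let $\vec\mu\in\A^n$ and $\vec g\in G^n$. A map $f:\mathbb{P}^1\to G/P_\xi$ has positions $w_i\in W$, defined by $f(z_i)\in g_iBw_iP_\xi/P_\xi$. We say that $f$ is \emph{destabilizing} for $(\vec\mu,\vec g)$ if
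\[
\sum_{i=1}^n(w_i\xi,\mu_i)>\deg f^*L_\xi .
\]
It is enough to consider fundamental coweights $\xi$, because both sides are linear in $\xi$.

\begin{thm}[\cite{TW}; see also \cite{BK16}]\label{TWThm}
Suppose that $\theta(\mu_i)<1$ for all $i$. If $\vec\mu\in\Delta_n(K)$, then for general $\vec g$ there is no destabilizing map. If $\vec\mu\notin\Delta_n(K)$, then for general $\vec g$ there is one.
\end{thm}

The next lemma collects standard facts. In it $K$ need not be simple.

\begin{lemma}\label{DomLemma}
Let $x,y\in\h$ and $g,h\in K$.
\begin{enumerate}
\item $a(\e(x))\prec x$.
\item $\omega_j(a(gh))\leq\omega_j(a(g))+\omega_j(a(h))$ for all $j$.
\item If $x\prec y$, there are $c_1,\ldots,c_l\geq0$ with sum $1$ such that, for all real $t$, $\e(tx)\in C(\e(c_1ty))\cdots C(\e(c_lty))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\alpha(x)>1$ for a root $\alpha$, then $x-\alpha^\vee$ is shorter than $x$ and lies on the segment from $x$ to $s_\alpha x$. It has the same image under $\e$. After finitely many such steps we reach $W\A$.

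(2) We may assume that $K$ is simple and, by continuity, that $g$, $h$ and $gh$ are generic. Apply Theorem \ref{TWThm} to the solvable triple $(g,h,(gh)^{-1})$ and a constant map with positions $(w_0,w_0,1)$, where $w_0$ is the longest element. Such a map exists for general $\vec g$. Since $a(g^{-1})=-w_0a(g)$, the resulting inequalities are the stated ones.

(3) Write $x=\sum_j c_jw_jy$ and exponentiate in $T$.
\end{proof}

\subsection{Two consequences of strong functoriality}

Taking $n=1$ shows that a strongly functorial map is injective. From now on $\hK$ is simple.

\begin{lemma}\label{CenterLemma}
If $\phi$ is strongly functorial, it maps the center of $K$ into the center of $\hK$.
\end{lemma}
\begin{proof}
Suppose that $z$ is central and $\phi(z)$ is not. All sufficiently high powers of a noncentral conjugacy class of $\hK$ equal $\hK$. Choose a large $n$ with $z^n\neq1$. The $n$-tuple $(z,\ldots,z)$ is not solvable, but its image is.
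\end{proof}

\begin{lemma}\label{RecoverLemma}
Let $\phi$ be strongly functorial, let $g\in K$, and let $x'\in\h$ be dominant. If $\hat a(\phi(g))\prec\phi(x')$, then $a(g)\prec x'$.
\end{lemma}
\begin{proof}
By Lemma \ref{DomLemma}(3), $\phi(g)$ lies in a product of classes $\hat C(\phi(\e(c_jx')))$ with $\sum c_j=1$. Strong functoriality gives $g\in\prod_jC(\e(c_jx'))$. Now apply parts (1) and (2) of the same lemma.
\end{proof}

\section{Strong functoriality and root gradings}\label{RootSec}

We say that $\hg$ is \emph{graded by $R$} if $\phi$ is injective and every nonzero weight of $\hg$ belongs to $R$. The main result of this section is Proposition \ref{GradedProp}.

\subsection{Crossing an affine wall}

Let $X\in\hat\h$ be dominant and put $y=\hat a(\e(X))$. Then $\hw_k(y)\leq\hw_k(X)$ for all $k$, by Lemma \ref{DomLemma}. Define
\[
I(X)=\{k\mid\hw_k(y)=\hw_k(X)\}.
\]
Let $\hat\h_X$ be the common kernel of the simple roots that vanish on $X$. Let $\hat W_X$ be the stabilizer of $X$, which is generated by the reflections in these roots.

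\begin{lemma}\label{WallLemma}
If $\hat\theta(X)>1$, then the restrictions to $\hat\h_X$ of the forms $\hw_k$, $k\in I(X)$, span a space of dimension at most one.
\end{lemma}
\begin{proof}
Let $w_X$ be the longest element of $\hat W_X$, and put $\beta_0=w_X\hat\theta$. This is a positive root, and it is the lowest element of $\hat W_X\hat\theta$. Let $S$ be its support in the Dynkin diagram. Since $\hat\theta$ has full support, every simple root outside $S$ vanishes on $X$.

We first show that $I(X)\cap S=\varnothing$. Put $Y=X-\hat\theta^\vee$. Then $y\prec Y$, and $Y$ is an interior point of the segment from $X$ to $s_{\hat\theta}X$. Let $k\in I(X)$, and choose $\lambda\in\hat W\hw_k$ with $\lambda(Y)$ maximal. We have $\lambda(Y)\geq\hw_k(y)=\hw_k(X)$, whereas the values of $\lambda$ at both ends of the segment are at most $\hw_k(X)$. Hence
\[
\lambda(X)=\hw_k(X),\qquad\lambda(\hat\theta^\vee)=0.
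\]
The first equality implies that $\lambda=u\hw_k$ for some $u\in\hat W_X$. By the second, $\hat\alpha_k$ does not occur in the root $u^{-1}\hat\theta$. So it does not occur in $\beta_0$, and $k\notin S$.

Suppose that $\hK$ is not of type A. Then exactly one simple root is not orthogonal to $\hat\theta$. Since $-w_X$ permutes the simple roots vanishing on $X$, at most one of these is not orthogonal to $\beta_0$. On the other hand, each connected component of the complement of $S$ contains a node adjacent to $S$, and such a node is not orthogonal to $\beta_0$. The complement of $S$ is therefore empty or connected. In the latter case it is attached to $S$ at a single node $i$, because the diagram is a tree. For $k\notin S$, subtract from $\hw_k$ the corresponding fundamental weight of the subsystem on the complement of $S$. The difference is orthogonal to every simple root except $\hat\alpha_i$. Thus $\hw_k$ is a multiple of $\hw_i$ on $\hat\h_X$, as required.

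Now let $\hK=\SU(N)$ and $X=(X_1\geq\cdots\geq X_N)$. Let $p$ and $q$ be the multiplicities of $X_1$ and $X_N$. By symmetry we may assume $p\geq q$. Here $S=\{p,\ldots,N-q\}$. Subtract $1$ from the first $q$ entries of $X$ and add $1$ to the last $q$ entries, obtaining $Y'$. Then $y\prec Y'$. Since $X_1-X_N>1$, every entry of $Y'$ exceeds $X_N$, and so does every entry of $y$. Hence $\hw_k(y)<\hw_k(X)$ for $k>N-q$. It follows that every $k\in I(X)$ satisfies $k<p$, and then $\hw_k=k\hw_1$ on $\hat\h_X$.
\end{proof}

\subsection{The weights of the larger Lie algebra}

\begin{prop}\label{GradedProp}
If $\phi$ is strongly functorial and $K$ has rank at least two, then $K$ is simple and $\hg$ is graded by $R$.
\end{prop}
\begin{proof}
We claim that every weight $\chi$ of $\hg$ satisfies $\chi\leq1$ on $\A$. Suppose not. Choose $x$ in the interior of $\A$ such that $\chi(x)>1$ for some weight $\chi$, and such that no nonzero weight vanishes at $x$. Choose positive roots for $\hK$ so that $X=\phi(x)$ is dominant. Then $\hat\theta(X)>1$ and $\phi(\h)\subseteq\hat\h_X$. Moreover $\phi(x')$ is dominant for all $x'$ near $x$.

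By Lemma \ref{WallLemma} and the assumption on the rank, there is a nonzero $v\in\h$ with $\hw_k(\phi(v))=0$ for all $k\in I(X)$. For small $\epsilon>0$ we then have
\[
\hat a(\phi(\e(x)))\prec\phi(x\pm\epsilon v).
\]
Indeed, the inequalities indexed by $I(X)$ remain equalities, and the others remain strict. Lemma \ref{RecoverLemma} gives $x\prec x\pm\epsilon v$. Thus $\omega_j(v)=0$ for all $j$, a contradiction. This proves the claim.

The set of weights is $W$-stable, and $W\A=\{x\mid\alpha(x)\leq1\text{ for all }\alpha\in R\}$. By the bipolar theorem every weight $\chi$ lies in $\conv(R)$. It also lies in the root lattice, by Lemma \ref{CenterLemma}. For an irreducible root system, the points of the root lattice in $\conv(R)$ are the weights of the adjoint representation, that is, the roots and zero.

In general let $R_1,\ldots,R_l$ be the irreducible components of $R$. Write $\chi=\sum\chi_i$ with $\chi_i\in c_i\conv(R_i)$, $c_i\geq0$ and $\sum c_i=1$. Each nonzero $\chi_i$ is a root, and then $2=\chi_i(\chi_i^\vee)\leq3c_i$. So at most one $\chi_i$ is nonzero, and $\hg$ is graded by $R$. Finally, the spaces $\hg_\chi$ with $\chi\in R_1$ generate an ideal of $\hg$ that contains no weight of another component. Since $\hg$ is simple, $R=R_1$.
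\end{proof}

\section{Root graded embeddings}\label{GradedSec}

In this section $K$ is simple of rank at least two and $\hg$ is graded by $R$. We use the following part of the classification of root-graded Lie algebras.

\begin{thm}[\cite{BM,BZ}]\label{ClassThm}
Suppose that $\phi$ is not an isomorphism.
\begin{enumerate}
\item If $R$ is simply laced, then up to automorphisms $\phi$ is one of the embeddings \textup{(2)} and \textup{(3)} of Theorem \ref{MainThm}. These embeddings do give root gradings.
\item If $R$ has type $\mathrm{B}_r$ with $r\geq3$, $\mathrm{F}_4$ or $\mathrm{G}_2$, then $\dim\hg_\alpha=1$ for every long root $\alpha$.
\end{enumerate}
\end{thm}

In these references a long root space is identified with a unital coordinate algebra. This algebra is associative in type $\mathrm{A}_r$ for $r\geq3$, and alternative in type $\mathrm{A}_2$. In types D, E and those of part (2), it is commutative and associative and lies in the centroid. Since $\hg$ is simple and finite dimensional, it is respectively a matrix algebra, a matrix algebra or the octonions, and $\mathbb{C}$.

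\subsection{Simply-laced gradings}

\begin{prop}\label{PosProp}
If $R$ is simply laced, then $\phi$ is strongly functorial.
\end{prop}
\begin{proof}
The only irreducible $G$-modules with all weights in $R\cup\{0\}$ are the adjoint and the trivial module. Hence
\[
\hg=(\g\otimes A)\oplus D,
\]
where $G$ acts trivially on $A$ and $D$. Choose positive roots for $\hK$ so that the image of a regular dominant element is dominant. Then $\phi(\A)\subseteq\hat\A$ and $\hat\theta\circ\phi=\theta$. Let $\hat Q\supseteq\hat B$ be the parabolic subgroup with Lie algebra $(\mathfrak{b}\otimes A)\oplus D$. Its Levi subgroup centralizes $\phi(\h)$. Define $k>0$ by $(\phi(x),\phi(x'))=k(x,x')$.

Let $\vec\mu\in\A^n$ lie outside $\Delta_n(K)$. We must show that $\phi(\vec\mu)\notin\Delta_n(\hK)$. The set $\Delta_n(K)$ is closed, and $\Delta_n(\hK)$ is convex and contains $0$. We may therefore replace $\vec\mu$ by $(1-\epsilon)\vec\mu$ and assume that $\theta(\mu_i)<1$.

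By Theorem \ref{TWThm} there are $\xi$, $d$ and $w_1,\ldots,w_n$ with $\sum(w_i\xi,\mu_i)>d$ and the following property. Put $Y=G/P_\xi$ and $O_i=Bw_iP_\xi/P_\xi$, and let
\[
Z=\{(f,\vec g)\mid f:\mathbb{P}^1\to Y,\ \deg f^*L_\xi=d,\ f(z_i)\in g_iO_i\text{ for all }i\}.
\]
Then the projection $Z\to G^n$ is dominant. Because $Y$ is homogeneous, the space of maps is smooth and so is $Z$. The projection is a submersion at $(f,\vec g)$ exactly when the evaluation map
\begin{equation}\label{EvalEq}
H^0(\mathbb{P}^1,f^*TY)\longrightarrow\bigoplus_{i=1}^nT_{f(z_i)}Y/T_{f(z_i)}(g_iO_i)
\end{equation}
is surjective. By generic smoothness we can fix such a point.

Put $\hat Y=\hat G/\hat P_{\phi(\xi)}$, and let $\iota:Y\to\hat Y$ be the natural map. Let $\hat O_i$ be the $\hat Q$-orbit containing $\iota(O_i)$. Define $\hat Z$ as above, using the orbits $\hat O_i$ and the degree $kd$. Since $\iota^*L_{\phi(\xi)}=L_{k\xi}$, the point $(\iota f,\phi(\vec g))$ lies in $\hat Z$.

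The Lie algebra of $\hat P_{\phi(\xi)}$ is $(\mathfrak{p}_\xi\otimes A)\oplus D$. Thus $\iota^*T\hat Y=TY\otimes A$. By the description of $\hat Q$, this identifies the tangent space of $\phi(g_i)\hat O_i$ at $\iota f(z_i)$ with $T_{f(z_i)}(g_iO_i)\otimes A$. The evaluation map for $\iota f$ is therefore \eqref{EvalEq} tensored with $A$, and it is surjective. So $\hat Z\to\hat G^n$ is dominant.

The Weyl group of $\hat Q$ fixes $\phi(\mu_i)$. Hence every Schubert cell in $\hat O_i$ contributes the same term $k(w_i\xi,\mu_i)$ to the inequality defining a destabilizing map. All maps in $\hat Z$ are thus destabilizing for $\phi(\vec\mu)$, and Theorem \ref{TWThm} gives $\phi(\vec\mu)\notin\Delta_n(\hK)$.
\end{proof}

\subsection{Products of a class and its inverse}

The following lemma holds in any compact simply connected group.

\begin{lemma}\label{CommLemma}
Let $\gamma_1,\ldots,\gamma_m$ be strongly orthogonal roots, and let $s\in T$ act nontrivially on each of their root spaces. Then $\e(t\sum\gamma_l^\vee)\in C(s)C(s^{-1})$ for all small $t\geq0$.
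\end{lemma}
\begin{proof}
As $u$ runs over the subgroup $\SU(2)$ attached to $\gamma_l$, the commutators $usu^{-1}s^{-1}$ form a connected subset of that subgroup. It contains $1$ and other elements, so it meets every conjugacy class near $1$. The $m$ subgroups commute with each other.
\end{proof}

Now let $R$ have two root lengths. Choose $s\in T$ with centralizer $L$ as in Table \ref{CentTable}. For $\Sp(r)$ we take $s=\e(e_1/2)$, where the roots are $\pm2e_i$ and $\pm e_i\pm e_j$. In each case $s$ acts nontrivially on the root space of some short root $\beta$, and $L$ is transitive on the unit sphere of the tangent space of $K/L$.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$K$ & $L$ & $K/L$\\
\hline
$\Spin(2r+1)$, $r\geq3$ & $\Spin(2r)$ & $S^{2r}$\\
$\Sp(r)$, $r\geq2$ & $\Sp(1)\times\Sp(r-1)$ & $\mathbb{HP}^{r-1}$\\
$\mathrm{F}_4$ & $\Spin(9)$ & $\mathbb{OP}^2$\\
$\mathrm{G}_2$ & $\SU(3)$ & $S^6$\\
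\hline
\end{tabular}
\medskip
\caption{The centralizer of $s$}\label{CentTable}
\end{table}

\begin{lemma}\label{CurveLemma}
Every element of $C(s)C(s^{-1})$ is conjugate to an element of the circle $\e(\mathbb{R}\beta^\vee)$.
\end{lemma}
\begin{proof}
Such an element is conjugate to $usu^{-1}s^{-1}$ for some $u\in K$. Every point of $K/L$ lies on a geodesic through the base point, and these geodesics are orbits of one-parameter subgroups. By transitivity on the unit sphere, $u=l_1u'l_2$ with $l_1,l_2\in L$ and $u'$ in the subgroup $\SU(2)$ attached to $\beta$. The commutator is conjugate to $u'su'^{-1}s^{-1}$, which lies in that subgroup.
\end{proof}

\subsection{Gradings with two root lengths}

\begin{prop}\label{NegProp}
If $R$ has two root lengths and $\phi$ is strongly functorial, then $\phi$ is an isomorphism.
\end{prop}
\begin{proof}
Suppose that $\phi$ is not an isomorphism, and let $\alpha\in R$ be long. The eigenvalues of $\phi(\alpha^\vee)$ on $\hg$ lie in $\{0,\pm1,\pm2\}$, and the eigenspace for $2$ is $\hg_\alpha$. There are two cases.

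\emph{Case 1: $\dim\hg_\alpha=1$.} Then $\phi(\alpha^\vee)$ is the coroot of a root of $\hK$. That root is long, since no other root has pairing at least $2$ with its coroot. So $\phi:\h\to\hat\h$ is an isometric embedding. We regard it as an inclusion. The long roots of $K$ are then long roots of $\hK$, and restriction of roots is orthogonal projection.

We claim that some long root $\gamma$ of $\hK$ restricts to a short root of $K$. The nonzero weight spaces generate $\hg$ and $\hg\neq\g$, so $\dim\hg_\beta\geq2$ for short $\beta$. Hence there is a root $\gamma=\beta+\eta$ of $\hK$ with $\eta\neq0$ orthogonal to $\h$. Squared root lengths in $\hK$ belong to $\{2,1,2/3\}$. If $(\beta,\beta)=1$, then $\gamma$ is long. The only other possibility for $\gamma$ to be short is that $K=\mathrm{G}_2$ and $(\eta,\eta)=1/3$. In that case choose a long $\alpha'\in R$ with $(\beta,\alpha')=1$. The root $\gamma'=s_{\alpha'}\gamma=\gamma-\alpha'$ is orthogonal to $\gamma$. Since $\gamma-\gamma'$ is a root, so is $\gamma+\gamma'$. It is long, and it restricts to the short root $2\beta-\alpha'$. This proves the claim.

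After conjugating $s$ by $W$, we may assume that $\phi(s)$ acts nontrivially on the root space of $\gamma$. The long coroots $\gamma^\vee$ and $\phi(\alpha^\vee)$ are conjugate under $\hat W$. By Lemma \ref{CommLemma},
\[
\phi(\e(t\alpha^\vee))\in\hat C(\phi(s))\,\hat C(\phi(s)^{-1})
\]
for all small $t\geq0$. Strong functoriality and Lemma \ref{CurveLemma} now place an arc of $\e(\mathbb{R}\alpha^\vee)$ in the union of the finitely many circles $\e(\mathbb{R}w\beta^\vee)$, $w\in W$. This is impossible, because $\alpha$ is not proportional to a short root.

\emph{Case 2: $\dim\hg_\alpha\geq2$.} By Theorem \ref{ClassThm}, $K=\Sp(r)$ with $r\geq2$. Take $\alpha=2e_1$, so that $\alpha^\vee=e_1$.

We recall some structure theory \cite{Moore}. Let $H$ be the neutral element of an $\mathfrak{sl}_2$-triple in $\hg$, with eigenvalues in $\{0,\pm1,\pm2\}$. The eigenspaces for $\pm2$ generate a simple Lie algebra with a Hermitian real form of tube type. If $\gamma_1,\ldots,\gamma_m$ is a maximal set of strongly orthogonal long roots in the eigenspace for $2$, then $H=\sum\gamma_l^\vee$. After a Cayley transform, the $\gamma_l^\vee$ span a maximal split Cartan subspace of the real form, with restricted root system $\mathrm{C}_m$ and long roots $\pm\gamma_l$. By \cite[Th\'eor\`eme 7.2]{BT} there is a split subalgebra of type $\mathrm{C}_m$ with this Cartan subspace. After conjugation, this gives a homomorphism $\Sp(m)\to\hK$ sending the standard coroots $\varepsilon_l$ to the $\gamma_l^\vee$.

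Apply this first to $\phi(e_1)$ and to its conjugate $\phi(e_2)$. We obtain
\[
\phi(e_1)=\gamma_1^\vee+\cdots+\gamma_k^\vee,\qquad\phi(e_2)=\gamma_{k+1}^\vee+\cdots+\gamma_{2k}^\vee,
\]
where $k\geq2$ because $\dim\hg_\alpha\geq2$. All $2k$ roots are strongly orthogonal, since $2e_1\pm2e_2$ are not weights. They form a maximal set for $H=\phi(e_1+e_2)$. So there is a homomorphism $\psi:\Sp(2k)\to\hK$ with
\[
\psi(E)=\phi(e_1),\qquad E=\varepsilon_1+\cdots+\varepsilon_k.
\]
Put $s'=\e(E/2)$, so that $\psi(s')=\phi(s)$.

Let $m=\lceil k/2\rceil$ and $Y=\frac12(\varepsilon_1+\cdots+\varepsilon_{2m})$. Apply Lemma \ref{CommLemma} in $\Sp(2k)$ to the roots $\varepsilon_l-\varepsilon_{k+l}$, $1\leq l\leq m$. It shows that $\e(tY)\in C(s')C(s'^{-1})$ for small $t\geq0$. The vector $E-Y$ has at most $k+1$ nonzero entries if $k$ is odd, and $k$ if $k$ is even, all equal to $\pm\frac12$. Their absolute values have sum at most $3k/4$, so $E-Y\prec\frac34E$. By Lemma \ref{DomLemma}(3) there are $c_j\geq0$ with sum $1$ such that
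\[
\e(tE)\in C(s')\,C(s'^{-1})\prod_jC(\e(\tfrac34c_jtE))
\]
for all small $t\geq0$. Apply $\psi$ and then strong functoriality. In $\Sp(r)$ we get
\[
g:=\e(te_1)=ch,\qquad c\in C(s)C(s^{-1}),\qquad h\in\prod_jC(\e(\tfrac34c_jte_1)).
\]

Regard these elements as unitary $2r\times2r$ matrices, and let $\|\cdot\|_1$ be the trace norm. The triangle inequality gives $\|g-c\|_1=\|h-1\|_1\leq3\pi t$. The matrix $g-1$ has singular values $\sigma,\sigma,0,\ldots,0$ with $\sigma=2\sin\pi t$. By Lemma \ref{CurveLemma}, the matrix $c-1$ has singular values $\tau,\tau,\tau,\tau,0,\ldots,0$ for some $\tau\geq0$. Mirsky's inequality \cite{Mir} bounds the $\ell^1$ distance between the ordered singular values of two matrices by the trace norm of their difference. Therefore
\[
4\sin\pi t=2\sigma\leq2|\sigma-\tau|+2\tau\leq3\pi t,
\]
which is false for small $t>0$.
\end{proof}

\section{Rank one and proof of the classification}\label{RankOneSec}

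Let $K=\SU(2)$, with positive root $\alpha$, and let $\phi$ be nontrivial. Choose positive roots for $\hK$ so that $H=\phi(\alpha^\vee)$ is dominant. Put $z=\phi(-1)=\e(H/2)$ and $x_z=\hat a(z)$.

\subsection{A criterion in rank one}

\begin{prop}\label{RankOneProp}
The map $\phi$ is strongly functorial if and only if $z$ is central and $\hw_k(H/2)=\hw_k(x_z)$ for some $k$.
\end{prop}
\begin{proof}
Suppose that $\phi$ is strongly functorial. Then $z$ is central by Lemma \ref{CenterLemma}. If $\hw_k(x_z)<\hw_k(H/2)$ for all $k$, then $x_z\prec tH$ for some $0<t<1/2$. Lemma \ref{RecoverLemma} would give $\alpha^\vee/2\prec t\alpha^\vee$, which is false.

Conversely, suppose that $z$ is central and equality holds for $k$. Put $\nu(g)=\hw_k(\hat a(\phi(g)))$. By Lemma \ref{DomLemma}, $\nu$ is subadditive and $\nu(\e(t\alpha^\vee))\leq t\hw_k(H)$ for $t\geq0$. Equality holds at $t=1/2$, and hence by subadditivity for all $t\in[0,1/2]$.

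Let $g_i=\e(t_i\alpha^\vee)$ with $t_i\in[0,1/2]$. By \cite{Bis}, this tuple is solvable in $\SU(2)$ if and only if
\begin{equation}\label{SU2Eq}
\sum_{i\in J}t_i-\sum_{i\notin J}t_i\leq\frac{|J|-1}{2}
\end{equation}
for every $J\subseteq\{1,\ldots,n\}$ of odd size. Assume that the image of the tuple is solvable, and fix such a set $J$ and an element $j\in J$. Replace $g_i$ by $-g_i$ for $i\in J\setminus\{j\}$, which replaces $t_i$ by $\frac12-t_i$. The image remains solvable, because $z$ is central, $z^2=1$, and we made an even number of changes. The function $\hw_k\circ\hat a$ is subadditive and constant on conjugacy classes of $\hK$, and $g_j^{-1}$ is conjugate to $g_j$. We obtain
\[
t_j\leq\sum_{i\in J\setminus\{j\}}\left(\tfrac12-t_i\right)+\sum_{i\notin J}t_i,
\]
which is \eqref{SU2Eq}.
\end{proof}

\begin{prop}\label{ListProp}
The nontrivial homomorphisms from $\SU(2)$ that satisfy the condition of Proposition \ref{RankOneProp} are exactly those listed in Theorem \ref{MainThm}.
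\end{prop}
\begin{proof}
Put $\delta=H/2-x_z$. Its coefficients in the simple coroots are the nonnegative integers $\hw_k(\delta)$, and we ask when one of them vanishes. If $z=1$, then $\delta=H/2$ is dominant and nonzero, so none does. Thus $z$ must be central of order two, and $x_z$ is a minuscule coweight. This rules out $\mathrm{G}_2$, $\mathrm{F}_4$, $\mathrm{E}_6$ and $\mathrm{E}_8$.

In the classical cases $\phi$ is described by the dimensions of the irreducible summands of the standard representation \cite{CM}. The element $z$ is central exactly when these all have the same parity. Write $H/2=(h_1,h_2,\ldots)$ in the usual coordinates.

\emph{The groups $\SU(N)$ and $\Sp(N)$.} The dimensions must be even, and the $h_i$ are half-odd integers. We have $x_z=(\frac12,\ldots,\frac12,-\frac12,\ldots,-\frac12)$ for $\SU(N)$, and $x_z=(\frac12,\ldots,\frac12)$ for $\Sp(N)$. The fundamental weights are partial sums of coordinates. If $h_1>\frac12$, they are all positive on $\delta$; for $\SU(N)$ we use here the symmetry $h_i=-h_{N+1-i}$. So the condition is $h_1=\frac12$, which says that every summand has dimension two.

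\emph{The group $\Spin(N)$, with odd dimensions.} The $h_i$ are integers. We have $z\neq1$ exactly when their sum is odd, and then $x_z=(1,0,\ldots,0)$. If $h_1\geq2$, all partial sums and the spin or half-spin weights are positive on $\delta$. If $h_1=1$, then $\hw_1(\delta)=0$. So the condition is that all summands have dimension one or three, with an odd number of dimension three.

\emph{The group $\Spin(N)$, with even dimensions.} Each dimension occurs an even number of times, so $4$ divides $N$ and $h_1=h_2$. The last coordinate of $H/2$ is $\pm\frac12$, and $x_z=(\frac12,\ldots,\frac12,\pm\frac12)$. If $h_1\geq\frac32$, the first two coordinates of $\delta$ are at least $1$, the last has absolute value at most $1$, and the others are nonnegative. All fundamental weights are then positive on $\delta$. If $h_1=\frac12$, then $\delta=0$. So the condition is that every summand has dimension two.

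\emph{The group $\mathrm{E}_7$.} Here $x_z=x_7$. Write $\delta=\sum n_j\hat\alpha_j^\vee$. Since $H$ is dominant, $\hat\alpha_j(\delta)\geq0$ for $j\leq6$ and $\hat\alpha_7(\delta)\geq-1$. If $n_j=0$ for some $j\leq6$, the first inequality forces the coefficients at the neighbors of $j$ to vanish. Continuing along the diagram gives $\delta=0$, that is, $H=2x_7$.

Otherwise we need $n_7=0$, and the second inequality gives $n_6=1$. Then $\delta$ is a dominant element of the coroot lattice of $\mathrm{E}_6$ on which the sixth fundamental weight takes the value $1$. On the six fundamental coweights of $\mathrm{E}_6$ this weight takes the values $\frac23,1,\frac43,2,\frac53,\frac43$. So $\delta$ is the second of them, the highest coroot of $\mathrm{E}_6$. It follows that $H/2=x_7+\delta=x_2$.

Both $2x_7$ and $2x_2$ are weighted Dynkin diagrams of nilpotent orbits, namely $(3\mathrm{A}_1)''$ and $\mathrm{A}_2+3\mathrm{A}_1$ \cite{CM}. Both satisfy the condition with $k=7$.
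\end{proof}

\subsection{Proof of the results in the introduction}

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $K$ has rank one, the theorem is Propositions \ref{RankOneProp} and \ref{ListProp}. Suppose that the rank is at least two and that $\phi$ is strongly functorial. By Proposition \ref{GradedProp}, $K$ is simple and $\hg$ is graded by $R$. If $R$ has two root lengths, $\phi$ is an isomorphism by Proposition \ref{NegProp}. If $R$ is simply laced, Theorem \ref{ClassThm} shows that $\phi$ is one of (1), (2) and (3). Conversely, these maps are strongly functorial by Proposition \ref{PosProp}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{FaceCor} and \ref{FailCor}]
In case (2) of the theorem $\phi(x_j)=x_{jk}$, and in case (3) $\phi(x_1)=x_1$ and $\phi(x_2)=x_6$. In both cases $\phi$ maps $\A$ linearly onto the face of $\hat\A$ spanned by the origin and these coweights. This gives Corollary \ref{FaceCor}. Corollary \ref{FailCor} is read off from the list.
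\end{proof}

\end{document}
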